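\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\hc}{\mathfrak h_{\rm c}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\x}{\langle x\rangle}
\newcommand{\rr}{\langle r\rangle}
\newcommand{\tw}{\tilde\omega}
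\newcommand{\Wick}{\operatorname{Wick}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\ess}{{\rm ess}}

\title{Asymptotic completeness for abstract QFT Hamiltonians\\ with optimal decay of the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider massive bosonic Hamiltonians $H=\dG(\omega)+\Wick(w)$ with a Hilbert--Schmidt kernel $w$. G\'erard and Panati proved asymptotic completeness when $w$ stays Hilbert--Schmidt after multiplication by a weight $\x^s$, $s>1$, in any one variable, under several geometric conditions on $\omega$. We prove it for $s=1$. We also show that the geometric conditions can be dispensed with. It suffices that $\omega$ be of class $C^2(a)$ and satisfy a strict Mourre estimate off a closed countable set, and that $a$ can be applied once to each variable of $w$.

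The decay condition is optimal. Completeness can fail for every weight $o(\x)$, and for every $s<1$ there is a Hamiltonian whose asymptotic fields exist but whose scattering operator is not unitary.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

Asymptotic completeness for a massive Bose field with a localized interaction was proved by Derezi\'nski and G\'erard for Pauli--Fierz and space-cutoff $P(\varphi)_2$ Hamiltonians \cite{DG1,DG2}; see also \cite{FGS}. G\'erard and Panati \cite{GP} extended the method to Hamiltonians
\[
H=\dG(\omega)+\Wick(w)\quad\text{on the Fock space }\Gamma(\h),
\]
where $\omega\ge m>0$ is an abstract one-particle energy and $w$ is a Hilbert--Schmidt kernel. They applied their theorem to $P(\varphi)_2$ models with a variable metric in \cite{GP2}. The essential spectrum and the Mourre estimate were also studied, by algebraic methods, by Georgescu \cite{Ge}.

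The main theorem of \cite{GP} states that the vacua of the asymptotic fields are exactly the bound states of $H$. Besides higher order estimates for $H$ and a Mourre estimate for $\omega$, it has two kinds of assumptions. The first concerns a weight operator $\x$ on $\h$: symbolic commutator estimates, positive acceleration, local compactness and a minimal velocity bound are required. The second is a decay condition: $\x^s$, applied to any one variable of $w$, must give a Hilbert--Schmidt kernel for some $s>1$. We do not know of a later result that improves on these assumptions for this class.

Our first result is that completeness holds at the endpoint $s=1$, and that it does not depend on the geometric setting. If $\omega$ is of class $C^2$ with respect to its conjugate operator $a$, no weight operator is needed: one application of $a$ to each variable of $w$ is enough, and this is required only away from the thresholds of $\omega$. If $\omega$ is only of class $C^1(a)$, as in \cite{GP}, we use a small part of the hypotheses on $\x$. Our theorem therefore contains the scattering part of theirs.

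For $\omega=(D^2+1)^{1/2}$ the asymptotic fields exist as soon as $s>1/2$. It is natural to hope for completeness in this whole range, or at least for a unitary scattering operator. Our second result is that both fail for every $s<1$. Singular continuous spectrum can occur for any weight $o(\x)$. For each $s<1$, moreover, an incoming boson can turn into several bosons none of which ever becomes free. Related one-particle phenomena were found by Pavlov and Petras \cite{PP} for the Friedrichs model and by Kiselev \cite{Ki} for Schr\"odinger operators.

The proof of completeness uses neither a Mourre estimate nor propagation estimates for $H$. The pull-through formula (see \cite{Ro}) shows that annihilating one boson in $e^{-itH}\psi$ produces a bounded solution of a linear one-particle equation with a source. We prove that such a solution stays close to a finite dimensional subspace of $\h$, on time average, unless it radiates. Hence in an asymptotic vacuum only bosons with a threshold energy can escape. Removing them one at a time, we find that $H$ has countable spectrum on the space of vacua.

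Several ingredients are borrowed. Deducing completeness from compactness is the idea of Enss \cite{E}. The monotone observable of Lemma \ref{obs} is of the type introduced in \cite{Gr,D} and used in \cite[Sect.~9.2]{GP}, and we exploit it by the usual Kato smoothness argument. The iteration in Lemma \ref{decay} is Widman's hole filling \cite{W}. The removal of a boson at infinity is a version, for Weyl sequences, of the HVZ arguments of \cite{DG1,Ge}. The counterexamples use the fact that the Haar basis almost diagonalizes multiplication by the variable \cite{A}.

\subsection{Plan of the paper}

Sect.~\ref{aux} contains notation and two standard estimates. The hypotheses are stated in Sect.~\ref{hyp} and the results in Sect.~\ref{res}. Examples are given in Sect.~\ref{ex}. The inhomogeneous one-particle equation is studied in Sect.~\ref{prop}. The wave operators are constructed in Sect.~\ref{scat}, and completeness is proved in Sect.~\ref{ac}. The counterexamples are in Sect.~\ref{counter}.

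\section{Auxiliary results}\label{aux}

The one-particle space $\h$ is separable, and scalar products are antilinear on the left. The Hilbert--Schmidt class is denoted by $B^2$ and its norm by $\|\cdot\|_2$. An operator acting on one factor of a tensor product keeps its name. If $u\in\h\otimes\cL$ and $h\in\h$, then $(h|u\in\cL$ is the partial scalar product. Summing over an orthonormal basis, one sees that for $K\in B^2(\h)$
\begin{equation}\label{dom}
\|(h|u\|\le\|K^*h\|\ \ \forall h\in\h\quad\Longrightarrow\quad\|Xu\|\le\|XK\|_2\ \ \forall X\in B(\h).
\end{equation}

\subsection{Commutators}

We use the classes $C^k(r)$ of \cite{ABG}, for a selfadjoint operator $r$. A bounded operator of class $C^1(r)$ acts boundedly on $D(r)$. If $\omega$ is selfadjoint and of class $C^k(r)$, then $\chi(\omega)\in C^k(r)$ for $\chi\in C_0^\infty(\R)$.

\begin{lemma}\label{comm}
Let $X\in C^1(r)$ be bounded, or selfadjoint with $[X,r]$ bounded. Let $F'\in C_0^\infty(\R)$ and $L\ge1$. Then $[X,F(r/L)]=O(L^{-1})$. If moreover $[X,r]\in C^1(r)$, then
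\[
[X,F(r/L)]=L^{-1}[X,r]F'(r/L)+O(L^{-2}).
\]
\end{lemma}

\begin{proof}
Write $F(y)-F(0)=\frac1{2\pi}\int\widehat{F'}(\xi)\frac{e^{i\xi y}-1}{i\xi}\,d\xi$ and
\[
[X,e^{i\xi r/L}]=\frac{i\xi}{L}\int_0^1e^{i\theta\xi r/L}[X,r]e^{i(1-\theta)\xi r/L}\,d\theta .
\]
This gives the first bound. For the second, commute $e^{i\theta\xi r/L}$ with $[X,r]$, at the cost of an error $O(|\xi|/L)$.
\end{proof}

\subsection{Fock spaces and Wick polynomials}

We use the notation of \cite[Sect.~2]{GP}. Thus $\cH=\Gamma(\h)$ is the bosonic Fock space, $\Omega$ the vacuum, $N$ the number operator, $a^\sharp(h)$ one of $a(h)$, $a^*(h)$, and $W(h)=e^{i\phi(h)}$. We define $\ba:D(N^{1/2})\to\h\otimes\cH$ by $(h|\ba\psi=a(h)\psi$, so that
\[
\|X\ba\psi\|^2=(\psi|\dG(X^*X)\psi).
\]

Let $w=w^*=\sum_{p+q\le d}w_{p,q}$ with $w_{p,q}\in B^2(\otimes_{\rm s}^q\h,\otimes_{\rm s}^p\h)$, and let $V=\Wick(w)$. We regard $w_{p,q}$ as a vector of $\h^{\otimes p}\otimes\bar\h^{\otimes q}$ and define a positive operator $G\in B^2(\h)$ by
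\[
\|Gh\|^2=\sum_{p\ge1,\,q}\|(h|w_{p,q}\|^2 .
\]
One has $[a(h),V]=\sum p\Wick((h|w_{p,q})$. The standard bound on Wick monomials \cite[Sect.~2.6]{GP} then gives
\begin{equation}\label{wick}
\|[V,a^\sharp(h)](N+1)^{-d}\|\le C\|Gh\|.
\end{equation}
If $r$ is selfadjoint on $\h$, then $rG\in B^2$ if and only if every $w_{p,q}$ lies in the domain of $r$ (or $\bar r$) acting on any single variable.

\section{Abstract QFT Hamiltonians}\label{hyp}

\subsection{Hamiltonians}

Let $\omega$ be selfadjoint on $\h$, with continuous spectral subspace $\hc$. We set $H_0=\dG(\omega)$ and $h_t=e^{-it\omega}h$, and assume:
\begin{itemize}
\item[(H1)] $\omega\ge m>0$.
\item[(H2)] $H_0+V$ is essentially selfadjoint and bounded below on $D(H_0)\cap D(V)$. Its closure is denoted by $H$.
\item[(H3$'$)] $N^nH_0\one_{]-\infty,E]}(H)$ is bounded for all $n\in\mathbb N$ and $E\in\R$.
\end{itemize}
The last condition follows from the first of the two higher order estimates of \cite{GP}, which read, for $b$ large:
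\begin{itemize}
\item[(H3)] For each $n$ there is $p$ such that $N^nH_0(H+b)^{-p}$ is bounded. For each $P$ there is $M>P$ such that $N^M(H+b)^{-1}(N+1)^{-P}$ is bounded.
\end{itemize}
We put $\cH_E=\Ran\one_{]-\infty,E]}(H)$ and $\cD=\bigcup_E\cH_E$. All powers of $N$ are bounded on $\cH_E$, and $H=H_0+V$ on $\cD$.

\subsection{Hypotheses on the one-particle Hamiltonian}

We fix a selfadjoint operator $a$ on $\h$ and a closed countable set $\kappa\subset\R$.
\begin{itemize}
\item[(M)] $\omega\in C^1(a)$, and each $\lambda\notin\kappa$ has an open neighborhood $\mathcal O$ such that
\[
\one_{\mathcal O}(\omega)[\omega,ia]\one_{\mathcal O}(\omega)\ge c_0\one_{\mathcal O}(\omega)\quad\text{for some }c_0>0.
\]
\end{itemize}
By the virial theorem $\omega$ has no eigenvalue outside $\kappa$, so $\hc=\Ran\one_{\R\setminus\kappa}(\omega)$. We say that (W) holds if \emph{one} of the following conditions does.
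\begin{itemize}
\item[(W1)] $\omega\in C^2(a)$. In this case we set $r=a$.
\item[(W2)] There is a selfadjoint $r\ge1$ with $D(r)\subset D(a)$ such that $\omega\in C^1(r)$, the operator $v=[\omega,ir]$ is bounded and of class $C^1(r)$, and
\[
[\omega,iv]\ge-Cr^{-1-\eta}\quad\text{as forms on }D(\omega),\text{ for some }0<\eta\le1 .
\]
\end{itemize}
In both cases $\omega\in C^2(r)$ and $a\rr^{-1}$ is bounded.

\subsection{Hypothesis on the interaction}

\begin{itemize}
\item[(D1)] $r\chi(\omega)G\in B^2$ for all $\chi\in C_0^\infty(\R\setminus\kappa)$.
\end{itemize}
This holds if $rG\in B^2$. Hypothesis (D) of \cite{GP} is the condition $\x^sG\in B^2$ for some $s>1$.

\begin{remark}\label{compare}
Hypothesis (M1) of \cite{GP} implies (M), with $\kappa$ the set of thresholds and eigenvalues of $\omega$ \cite[Sect.~7.3]{GP}. Their hypotheses (G1), (G2), (G4) imply (W2) with $r=\x$. Indeed, (G1) provides a core for $\omega$ which is stable under $(r-z)^{-1}$, hence is a core for $r$, and on which $v$ and $[r,v]$ are bounded. Therefore $e^{it\omega}re^{-it\omega}=r+\int_0^te^{is\omega}ve^{-is\omega}ds$, so $\omega\in C^1(r)$, and $v\in C^1(r)$. By (G2), $[\omega,iv]=\gamma^2+\varrho$ with $\gamma=\gamma^*$ and $r^{(1+\epsilon)/2}\varrho\,r^{(1+\epsilon)/2}$ bounded for some $\epsilon>0$. By (G4), $ar^{-1}$ is bounded.
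\end{remark}

\section{Results}\label{res}

For $A\subset\R$ we denote by $\dG^{(1)}(A)$ the set of nonempty finite sums of elements of $A$.

\begin{theorem}\label{main}
Assume {\rm(H1), (H2), (H3$'$), (M), (W)} and {\rm(D1)}. Then:
\begin{enumerate}
\item The asymptotic Weyl operators
\[
W^\pm(h)=\slim_{t\to\pm\infty}e^{itH}W(h_t)e^{-itH}
\]
exist for all $h\in\hc$.
\item There are unitary operators $\Omega^\pm:\cH_\pp(H)\otimes\Gamma(\hc)\to\cH$ such that
\[
W^\pm(h)=\Omega^\pm\big(\one\otimes W(h)\big)\Omega^{\pm*},\qquad
H=\Omega^\pm\big(H_{|\cH_\pp(H)}\otimes\one+\one\otimes\dG(\omega)\big)\Omega^{\pm*}.
\]
\item Outside $\sigma_\pp(H)+\dG^{(1)}(\kappa\cap\sigma_\ess(\omega))$, the eigenvalues of $H$ have finite multiplicity and no accumulation point.
\end{enumerate}
\end{theorem}

\begin{corollary}
The main theorem of G\'erard and Panati \cite[Thm.~4.1]{GP} remains true if {\rm(D)} is assumed only for $s=1$ and the minimal velocity hypothesis {\rm(S)} is deleted. Its parts {\rm(3)} and {\rm(4)}, on scattering theory, also hold without {\rm(G3), (G5), (C)} and the second estimate in {\rm(H3)}.
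\end{corollary}

\begin{proof}
Parts (3) and (4) follow from Thm.~\ref{main} and Remark \ref{compare}. Parts (1) and (2), the HVZ theorem and the Mourre estimate, are Thms.~7.1 and 7.10 of \cite{GP}. They do not use (S), and the only decay they require is hypothesis (M2) there, which follows from $aG\in B^2$.
\end{proof}

The second theorem concerns the free relativistic energy, which satisfies all the one-particle hypotheses of \cite{GP} (see Sect.~5.1 there). We denote by $\cK^\pm$ the spaces of vacua of the asymptotic fields; they are defined in Sect.~\ref{scat}.

\begin{theorem}\label{sharp}
Let $\h=L^2(\R)$, $\omega=(D^2+1)^{1/2}$ and $\x=(1+x^2)^{1/2}$.
\begin{enumerate}
\item Let $\theta:[1,\infty[\,\to[1,\infty[$ be continuous, with $\theta(y)/y\to0$ at infinity. There is a Hamiltonian satisfying {\rm(H1)--(H3)} and $\theta(\x)G\in B^2$ which has singular continuous spectrum. In particular Thm.~\ref{main}\,{\rm(2)} fails for it.
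\item Let $\frac12<s<1$. For every Hamiltonian satisfying {\rm(H1)--(H3)} and $\x^sG\in B^2$, the operators $W^\pm(h)$ exist and the wave operators $\Omega^\pm:\cK^\pm\otimes\Gamma(\h)\to\cH$ are unitary. However, there is such a Hamiltonian for which
\[
\cK^+\ne\cK^-\quad\text{and}\quad\Omega^-\big(\cH_\pp(H)\otimes\Gamma(\h)\big)\not\subset\Omega^+\big(\cH_\pp(H)\otimes\Gamma(\h)\big).
\]
Its scattering operator on $\cH_\pp(H)\otimes\Gamma(\h)$ is thus not unitary.
\end{enumerate}
\end{theorem}

\begin{remark}
For this $\omega$ and for weights $\theta$ with $\theta(y)/y$ nonincreasing, the two theorems give a complete answer: the condition $\theta(\x)G\in B^2$ guarantees completeness if and only if $\inf\theta(y)/y>0$.

In part (2) the failure of unitarity occurs at energies slightly above $\inf\sigma(H)+n$, where $n$ is any integer with $2n(1-s)>1$. We do not determine whether it can occur at lower energies.
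\end{remark}

\section{Examples}\label{ex}

The models of \cite[Sect.~5]{GP} fall under (W2). Here are two families for which (W1) applies directly, with no weight operator.

\subsection{Kernels with one derivative in the energy}

Let $\h=L^2([m,\infty[,d\lambda;\mathfrak k)$ for any separable Hilbert space $\mathfrak k$, and let $\omega$ be multiplication by $\lambda$. Let $\kappa\ni m$ be closed and countable. Choose a smooth $F\ge0$, bounded with all its derivatives and vanishing exactly on $\kappa$, and set $a=\frac i2(F\partial_\lambda+\partial_\lambda F)$. Then $[\omega,ia]=F(\omega)$, so (M) and (W1) hold. Condition (D1) says that $w$ has one square integrable derivative in each energy variable, locally off $\kappa$. Nothing is required at the points of $\kappa$, nor in the variables of $\mathfrak k$.

\subsection{Composite bosons}

Let $\omega$ be a many-body Schr\"odinger operator, shifted to be strictly positive, whose pair potentials satisfy $|\partial^\alpha U(y)|\le C\langle y\rangle^{-\mu-|\alpha|}$ for $|\alpha|\le2$ and some $\mu>0$. Let $a$ be the generator of dilations. Then (M) and (W1) hold, with $\kappa$ the set of thresholds and eigenvalues \cite{PSS,ABG}. Thm.~\ref{main} applies for all $\mu>0$, and uses no information on the scattering theory of $\omega$ itself.

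\section{Propagation estimates}\label{prop}

In this section we assume only (M) and (W). We fix a compact interval $I$ inside one of the neighborhoods $\mathcal O$ of (M), and set $Q=\one_I(\omega)$. We choose real functions $\chi_1\in C_0^\infty(\mathcal O)$ with $\chi_1=1$ on $I$, and $\varphi\in C_0^\infty(\R)$ with $\varphi(\lambda)=\lambda$ near $\operatorname{supp}\chi_1$. We write $\chi_1$ for $\chi_1(\omega)$ and $\tw$ for $\varphi(\omega)$. Then
\begin{equation}\label{mourre}
\chi_1[\tw,ia]\chi_1\ge c_0\chi_1^2 .
\end{equation}
We also fix a real $\chi\in C_0^\infty(I)$, writing again $\chi$ for $\chi(\omega)$, and an operator $K\in B^2(\h)$ with $rK\in B^2$.

\begin{definition}
$\cU$ is the class of $C^1$ maps $u:[0,\infty[\,\to\h\otimes\cL$, where $\cL$ is any Hilbert space, such that $u=Qu$, $\|u(t)\|\le1$ and
\[
i\partial_tu=\omega u+\chi f,
\]
where $f$ is continuous and $\|Xf(t)\|\le\|XK\|_2$ for all $t\ge0$ and $X\in B(\h)$.
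\end{definition}

All constants below are independent of $u\in\cU$ and of $\cL$. The aim of this section is the following result.

\begin{proposition}\label{key}
{\it i)} For each $h\in\h$, $(h_t|u(t)$ converges in $\cL$ as $t\to+\infty$, uniformly for $u\in\cU$.

{\it ii)} Let $P_j$ be orthogonal projections on $\h$ tending strongly to $\one$. There is a sequence $\gamma_j\to0$ such that, for every $u\in\cU$ for which all the limits in {\it i)} vanish,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|(\one-P_j)u(t)\|^2dt\le\gamma_j .
\]
\end{proposition}

\subsection{Virial estimates}

For $u\in\cU$ and $T\ge1$ we set
\[
\alpha_T(L)=\frac1T\int_0^T\|\one_{|r|\le L}u(t)\|^2dt,\qquad
\beta_T(L)=\frac1T\int_0^T\|\one_{|r|>L}u(t)\|^2dt .
\]
We also set $e(R)=R^{-2}+\|\rr\one_{|r|>R}\chi K\|_2^2$, which tends to $0$ as $R\to\infty$.

\begin{lemma}\label{virial}
There is $\vartheta\in\,]\frac12,1[$ such that:

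{\it i)} $\beta_T(2R)\le\vartheta\beta_T(R)+C\big(L/T+\beta_T(L)+e(R)\big)$ for $L\ge2R\ge2$;

{\it ii)} if $f=0$, then $\alpha_T(L)\le\vartheta\alpha_T(2L)+C(L/T+L^{-2})$ for $L\ge1$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty([-2,2])$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and set $\zeta_L=\zeta(r/L)$. Lemma \ref{comm}, applied to $y\zeta(y)$, gives
\[
r[\tw,\zeta_L]=[\tw,r\zeta_L]-[\tw,r]\zeta_L=[\tw,r]\,\tfrac rL\zeta'(\tfrac rL)+O(L^{-1}).
\]
Since also $[\tw,\zeta_L]=O(L^{-1})$, we have
\begin{equation}\label{shell}
\|\rr[\tw,\zeta_L]u\|\le C\|\one_{L<|r|\le2L}u\|+CL^{-1}.
\end{equation}
Take $\Theta=\zeta_L-\zeta_R$ in case {\it i)} and $\Theta=\zeta_L$ in case {\it ii)}. The function $\tilde u=\chi_1\Theta u$ is $C^1$ with values in $D(r)\subset D(a)$, and
\[
i\partial_t\tilde u=\tw\tilde u+g,\qquad g=\chi_1\big([\Theta,\tw]u+\Theta\chi f\big).
\]
By \eqref{mourre},
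\[
\frac d{dt}(\tilde u|a\tilde u)\ge c_0\|\tilde u\|^2-2\|\tilde u\|\|ag\|\ge\frac{c_0}2\|\tilde u\|^2-C\|\rr g\|^2 .
\]
Since $|(\tilde u|a\tilde u)|\le CL$, it follows that
\[
\int_0^T\|\tilde u\|^2dt\le CL+C\int_0^T\big(\|\rr[\tw,\Theta]u\|^2+\|\rr\Theta\chi f\|^2\big)dt .
\]
Moreover $\tilde u-\Theta u=[\chi_1,\Theta]u$ is $O(R^{-1})$ in case {\it i)} and $O(L^{-1})$ in case {\it ii)}. Using \eqref{shell} we obtain, respectively,
\begin{align*}
\beta_T(2R)-\beta_T(L)&\le C\big(L/T+\beta_T(R)-\beta_T(2R)+\beta_T(L)+e(R)\big),\\
\alpha_T(L)&\le C\big(L/T+\alpha_T(2L)-\alpha_T(L)+L^{-2}\big).
\end{align*}
The lemma follows with $\vartheta=C/(C+1)$, where we may take $C>1$.
\end{proof}

\begin{lemma}\label{decay}
There is $\delta>0$ such that, for $h=Qh\in\h\otimes\cL$, $L\ge1$ and any interval $\Delta$ of length $T\ge1$,
\[
\frac1T\int_\Delta\|\one_{|r|\le L}h_t\|^2dt\le C(L/T)^\delta\|h\|^2 .
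\]
\end{lemma}

\begin{proof}
We may assume that $\|h\|=1$, $\Delta=[0,T]$ and $L\le T$. Define $\delta$ by $2^{-2\delta}=\vartheta$. Suppose first that $L\ge\sqrt T$, so that $L^{-2}\le L/T$. Let $k$ be the largest integer with $2^kL\le T$. Iterating Lemma \ref{virial} {\it ii)} gives
\[
\alpha_T(L)\le\vartheta^k+C\sum_{i<k}(2\vartheta)^i2^{-k}\le C\vartheta^k\le C(L/T)^{2\delta}.
\]
If $L<\sqrt T$, then $\alpha_T(L)\le\alpha_T(\sqrt T)\le CT^{-\delta}\le C(L/T)^\delta$.
\end{proof}

\subsection{Removing the distant part of the source}

The function $t\mapsto\|\one_{|r|>ct}K\|_2$ need not be integrable. This is the difficulty at the endpoint $s=1$. We overcome it by showing that the waves emitted by different dyadic shells are almost orthogonal.

\begin{lemma}\label{far}
Let $M\ge1$. Each $u\in\cU$ can be written $u=u_0+z$, where $z=Qz$, $\sup_{u\in\cU}\|z(t)\|$ is bounded and tends to $0$ as $t\to\infty$, and $u_0$ is a continuous, piecewise $C^1$ solution of
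\[
i\partial_tu_0=\omega u_0+\chi\pi(t)f(t).
\]
Here $\pi(t)$ is a spectral projection of $r$ with $\pi(t)\le\one_{|r|\le t/M}$.
\end{lemma}

\begin{proof}
Let $\pi_0=\one_{|r|\le1}$ and $\pi_l=\one_{2^{l-1}<|r|\le2^l}$ for $l\ge1$. The sequence $\epsilon_l=2^l\|\pi_lK\|_2$ is square summable. Set
\[
z_l(t)=i\int_t^\infty\one_{\{s<M2^l\}}e^{i(s-t)\omega}\chi\pi_lf(s)\,ds .
\]
For $j\le l$, the bound on $f$ gives
\[
|(z_j(t)|z_l(t))|\le\int_0^{M2^j}\!\!\int_0^{M2^l}\|\pi_jK\|_2\,\|\pi_je^{i(s'-s)\omega}\chi^2\pi_lK\|_2\,ds'\,ds .
\]
We apply the Cauchy--Schwarz inequality in $s'$, and Lemma \ref{decay} with $L=2^j$, $T=M2^l$ to the Hilbert--Schmidt operator $\chi^2\pi_lK$. This yields
\[
|(z_j(t)|z_l(t))|\le CM^2\,2^{-\delta(l-j)/2}\epsilon_j\epsilon_l .
\]
By Schur's test, $z=\sum_lz_l$ converges uniformly in $t$, and
\[
\|z(t)\|^2\le CM^2\sum_{M2^l>t}\epsilon_l^2 .
\]
Passing to the limit in Duhamel's formula, we see that $i\partial_tz=\omega z+\chi(\one-\pi(t))f$ with $\pi(t)=\sum_{M2^l\le t}\pi_l$.
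\end{proof}

\subsection{Monotone observables}

We write $\bd=\partial_t+[\omega,i\,\cdot\,]$ and $y=r/t$.

\begin{lemma}\label{obs}
For each small $c>0$ there is a finite set $\mathcal B_c$ of bounded $C^1$ maps $b:[1,\infty[\,\to B(\h)$, with $b(t)=b(t)^*$, such that:

{\it i)} $b(t)\one_{|r|\le ct}=0$;

{\it ii)} $Q\,\bd b(t)\,Q\ge-Ct^{-1-\eta}$ for some $0<\eta\le1$;

{\it iii)} if $u\in\cU$ and $(u(t)|b(t)u(t))\to0$ for all $b\in\mathcal B_c$, then $\one_{|r|\ge3ct}u(t)\to0$.
\end{lemma}

\begin{proof}
{\it Case} (W1). Let $2c\le c_0$, and let $g\in C_0^\infty(]c,2c[)$ be real and nonzero. Set $g_\pm(\lambda)=g(\pm\lambda)$, $F_\pm(\lambda)=\int_0^\lambda g_\pm^2$ and $b_\pm(t)=F_\pm(y)$. Property {\it i)} is clear. So is {\it iii)}, because $\pm F_\pm$ is nonnegative and is a positive constant for $\pm\lambda\ge2c$. Lemma \ref{comm}, applied to $\tw$ and to $[\tw,ia]$, gives
\[
Q\,\bd b_\pm\,Q=t^{-1}Qg_\pm(y)\big([\tw,ia]-y\big)g_\pm(y)Q+O(t^{-2}).
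\]
Since $g_\pm(y)Q=\chi_1g_\pm(y)Q+O(t^{-1})$, property {\it ii)} follows from \eqref{mourre} and $2c\le c_0$.

{\it Case} (W2). Let $F$ be smooth and nondecreasing, with $F=0$ on $]-\infty,c]$ and $F=1$ on $[2c,\infty[$. Set $q(\lambda)=\int_0^\lambda F^2$ and $S(\lambda)=q(\lambda)-\lambda q'(\lambda)$, so that $S'=-2\lambda FF'$. We take the single observable
\[
b(t)=S(y)+F(y)vF(y).
\]
It satisfies {\it i)}. By Lemma \ref{comm} we have $\bd F(y)=t^{-1}(v-y)F'(y)+O(t^{-2})$, and likewise for $S$. Also, $v$ commutes up to $O(t^{-1})$ with the functions of $y$ that occur. Hence
\[
\bd b=\frac2t(v-y)(FF')(y)(v-y)+F(y)[\omega,iv]F(y)+O(t^{-2}),
\]
and {\it ii)} follows from (W2).

To prove {\it iii)}, let $\Phi(t)=tq(y)$, so that $0\le\Phi(t)\le r\one_{r\ge ct}$. On $[0,\infty[$, the function $q(\lambda)-\lambda$ agrees with one whose derivative is in $C_0^\infty(\R)$. Thus Lemma \ref{comm} gives $\bd\Phi=b+O(t^{-1})$. Given $\epsilon>0$, choose $h$ with $\|h\|\le\epsilon$ and $u(0)+h\in D(r)$. Then $u_1(t)=u(t)+h_t$ stays in $D(r)$ by Duhamel's formula, and
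\[
\frac d{dt}(u_1|\Phi u_1)=(u_1|bu_1)+2\operatorname{Im}(u_1|\Phi\chi f)+O(t^{-1}).
\]
Here $\|\Phi\chi f\|\le\|r\one_{r\ge ct}\chi K\|_2\to0$, and $\limsup|(u_1|bu_1)|\le C\epsilon$. Integrating and dividing by $t$, we get $\limsup(u_1|q(y)u_1)\le C\epsilon$. Since $q\ge c$ on $[3c,\infty[$ and $\epsilon$ is arbitrary, {\it iii)} follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

{\it Step 1: asymptotic observables.} Fix $b\in\mathcal B_c$, and decompose $u=u_0+z$ by Lemma \ref{far} with $M=2/c$. We have $b(t)=b(t)F(y)$ for a smooth $F$ which equals $0$ near $[-c/2,c/2]$ and $1$ outside $]-c,c[$. By Lemma \ref{comm}, $F(y)\chi\pi(t)=O(t^{-2})$. Therefore
\[
\|b(t)\chi\pi(t)f(t)\|\le Ct^{-2}.
\]
Let $\Xi(t)=Q\,\bd b(t)\,Q+Ct^{-1-\eta}\ge0$, and let $h=Qh\in\h\otimes\cL$. Differentiating the bounded functions $(u_0|bu_0)$ and $(h_t|bh_t)$, we find
\[
\int_1^\infty(u_0|\Xi u_0)\,dt\le C,\qquad\int_1^\infty(h_t|\Xi h_t)\,dt\le C\|h\|^2 .
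\]
Differentiating $(h_t|bu_0)$, we get for $t'\ge t\ge1$
\begin{multline*}
\big|(h_{t'}|b(t')u_0(t'))-(h_t|b(t)u_0(t))\big|\\
\le\Big(\int_t^\infty(h_s|\Xi h_s)\,ds\Big)^{1/2}\Big(\int_t^\infty(u_0|\Xi u_0)\,ds\Big)^{1/2}+Ct^{-\eta}\|h\| .
\end{multline*}
Recall that $z(t)\to0$ uniformly in $u$. Taking the supremum over $\|h\|\le1$, we obtain:
\begin{itemize}
\item[(a)] for each $u\in\cU$, $Qe^{it\omega}b(t)u(t)$ converges in norm.
\end{itemize}
Taking instead $h=h'\otimes\ell$ with $h'$ fixed and $\|\ell\|=1$, we obtain:
\begin{itemize}
\item[(b)] for each $h'\in\Ran Q$, $(h'_t|b(t)u(t)$ converges in $\cL$, uniformly for $u\in\cU$.
\end{itemize}

{\it Step 2: proof of i).} By (a) with $f=0$, the limit $b^+=\slim Qe^{it\omega}b(t)e^{-it\omega}Q$ exists. If $h=b^+h'$ with $h'\in\Ran Q$, then $\|h_t-Qb(t)h'_t\|\to0$, so {\it i)} holds for $h$ by (b). It holds trivially if $Qh=0$.

It remains to show that the ranges of the operators $b^+$, for all small $c$ and all $b\in\mathcal B_c$, are total in $\Ran Q$. Let $h\in\Ran Q$ be orthogonal to all of them. Then $(h_t|b(t)h_t)\to0$, so $\one_{|r|\ge3ct}h_t\to0$ by Lemma \ref{obs} {\it iii)}. Lemma \ref{decay} with $L=3cT$ and $T\to\infty$ gives $\|h\|^2\le C(3c)^\delta\|h\|^2$. Taking $c$ small, we get $h=0$.

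{\it Step 3: localization in $r$.} Suppose that all the limits in {\it i)} vanish, that is, $e^{it\omega}u(t)\to0$ weakly. By (a),
\[
(u(t)|b(t)u(t))=\big(e^{it\omega}u(t)\,\big|\,Qe^{it\omega}b(t)u(t)\big)\to0 .
\]
By Lemma \ref{obs} {\it iii)}, $\beta_T(\epsilon T)\to0$ as $T\to\infty$, for every $\epsilon>0$. In Lemma \ref{virial} {\it i)} we take $L=\epsilon T$, and let first $T\to\infty$ and then $\epsilon\to0$. For $\beta(R)=\limsup_T\beta_T(R)$ this gives
\[
\beta(2R)\le\vartheta\beta(R)+Ce(R).
\]
Since $\beta\le1$ and $e(R)\to0$, it follows that $\beta(R)\to0$ as $R\to\infty$, uniformly in such $u$.

{\it Step 4: proof of ii).} For $0\le s\le S\le t$, Duhamel's formula gives
\begin{multline*}
\|(\one-P_j)u(t)\|\le\|\one_{|r|>R}u(t)\|+\|\one_{|r|\le R}e^{-is\omega}u(t-s)\|\\
+\int_0^S\|(\one-P_j)\one_{|r|\le R}e^{-is'\omega}\chi K\|_2\,ds' .
\end{multline*}
Denote the last term by $\epsilon_j(R,S)$. It tends to $0$ as $j\to\infty$, by dominated convergence. We square the inequality and average over $s\in[0,S]$ and $t\in[S,T]$. In the second term we take $t-s$ as a new variable and apply Lemma \ref{decay} in $s$. The result is
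\[
\limsup_{T\to\infty}\frac1T\int_0^T\|(\one-P_j)u(t)\|^2dt\le3\beta(R)+C(R/S)^\delta+3\epsilon_j(R,S)^2 .
\]
We choose $R$, then $S$, then $j$ large. \qed

\section{Scattering theory for abstract QFT Hamiltonians}\label{scat}

From now on we assume (H1), (H2) and (H3$'$). We treat $t\to+\infty$. The case $t\to-\infty$ is the same, because Sect.~\ref{prop} also applies to the pair $(-\omega,-a)$. We set
\[
a_t^\sharp(h)=e^{itH}a^\sharp(h_t)e^{-itH}.
\]

\subsection{The pull-through formula}

Define $J:\cD\to\h\otimes\cH$ by $(h|J\psi=[a(h),V]\psi$. By \eqref{wick}, \eqref{dom} and (H3$'$), there is $C_E$ such that for all unit vectors $\psi\in\cH_E$
\begin{equation}\label{bounds}
\|(N+1)^{1/2}\psi\|\le C_E,\qquad\|[V,a^\sharp(h)]\psi\|\le C_E\|Gh\|,\qquad\|XJ\psi\|\le C_E\|XG\|_2 .
\end{equation}

\begin{lemma}\label{pull}
The operator $\ba$ is bounded from $\cH_E$ to $D(\omega\otimes\one)\cap D(\one\otimes H)$, and
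\begin{equation}\label{pt}
(\omega+H)\ba\psi=\ba H\psi-J\psi,\qquad\psi\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
Since $\dG(\omega^2)\le H_0^2$, the operator $\omega\ba$ is bounded on $\cH_E$. Let $h\in D(\omega)$ and $\psi,\psi'\in\cD$. As $H=H_0+V$ on $\cD$,
\[
(H\psi'|a(h)\psi)=\big(\psi'\,\big|\,(a(h)H-a(\omega h)-[a(h),V])\psi\big).
\]
The vectors $h\otimes\psi'$ span a core for $\one\otimes H$, and the lemma follows.
\end{proof}

\subsection{Asymptotic fields}

\begin{proposition}\label{fields}
Assume {\rm(M), (W)} and {\rm(D1)}.

{\it i)} The limits $a^{+\sharp}(h)\psi=\lim_{t\to+\infty}a_t^\sharp(h)\psi$ exist for all $h\in\hc$ and $\psi\in\cD$.

{\it ii)} Let $P_j$ be as in Prop.~\ref{key}, $\chi\in C_0^\infty(\R\setminus\kappa)$ and $E\in\R$. There is a sequence $\gamma_j\to0$ such that, for all unit vectors $\psi\in\cH_E$ annihilated by all the $a^+(h)$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|(\one-P_j)\chi(\omega)\ba e^{-itH}\psi\|^2dt\le\gamma_j .
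\]
\end{proposition}

\begin{proof}
By a partition of unity it suffices to consider $\chi$ as in Sect.~\ref{prop}, with $I\subset\R\setminus\kappa$ and $|\chi|\le1$. Let $\chi_0\in C_0^\infty(\R\setminus\kappa)$ be real and equal to $1$ on $I$, and set $K=\chi_0(\omega)G$. Then $rK\in B^2$ by (D1).

Let $\psi\in\cH_E$ be a unit vector. By \eqref{bounds} and \eqref{pt}, the function
\[
u(t)=C_E^{-1}\chi(\omega)e^{itH}\ba e^{-itH}\psi
\]
belongs to $\cU$, with $\cL=\cH$ and $f(t)=C_E^{-1}\chi_0(\omega)e^{itH}Je^{-itH}\psi$. Moreover
\[
(h_t|u(t)=C_E^{-1}a_t(\chi(\omega)h)\psi .
\]
So Prop.~\ref{key} gives the convergence of $a_t(\chi(\omega)h)\psi$, and also {\it ii)}.

For the creation operators, let $\psi'\in\cD$ be another unit vector, and define $u(t)\in\h$ by
\[
(h|u(t))=C_E^{-1}\big(e^{itH}a^*(\chi(\omega)h)e^{-itH}\psi\,\big|\,\psi'\big).
\]
By \eqref{pt} applied to $e^{-itH}\psi'$, it solves the same equation, with
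\[
(h|f(t))=C_E^{-1}\big(e^{itH}[V,a^*(\chi_0(\omega)h)]e^{-itH}\psi\,\big|\,\psi'\big).
\]
By \eqref{bounds} and \eqref{dom} we have $u\in\cU$, whatever the energy of $\psi'$. The uniformity in Prop.~\ref{key} {\it i)} shows that $a_t^*(\chi(\omega)h)\psi$ converges in norm.

Finally, the vectors $\chi(\omega)h$ are total in $\hc$, and $\|a_t^\sharp(h)\psi\|\le C_E\|h\|$. This proves {\it i)}.
\end{proof}

\subsection{Asymptotic spaces and wave operators}

The next statement is standard, compare \cite[Sect.~10]{DG2}. We include a proof because our input is the convergence of the fields rather than a Cook estimate.

\begin{proposition}\label{wave}
Suppose that the conclusion of Prop.~\ref{fields} {\it i)} holds. Let $\cK^+$ be the closure of
\[
\cK_0^+=\{\psi\in\cD\ |\ a^+(h)\psi=0\ \ \forall h\in\hc\}.
\]
Then $\cK^+$ reduces $H$, $\cK^+\cap\cD=\cK_0^+$, and $\cH_\pp(H)\subset\cK^+$. The operators $W^+(h)$ exist for $h\in\hc$, and there is a unitary $\Omega^+:\cK^+\otimes\Gamma(\hc)\to\cH$ such that
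\[
W^+(h)=\Omega^+(\one\otimes W(h))\Omega^{+*},\qquad H=\Omega^+\big(H_{|\cK^+}\otimes\one+\one\otimes\dG(\omega)\big)\Omega^{+*}.
\]
\end{proposition}

\begin{proof}
The operators $a^{+\sharp}(h)$ are bounded on $\cH_E$ by $C_E\|h\|$, and
\begin{equation}\label{inter}
e^{isH}a^{+\sharp}(h)\psi=a^{+\sharp}(e^{is\omega}h)e^{isH}\psi .
\end{equation}
So $\cK_0^+\cap\cH_E$ is closed and invariant under $e^{isH}$, which gives the first two claims. If $\psi$ is an eigenvector of $H$, then $\|a_t(h)\psi\|=\|(h_t|\ba\psi\|$. This tends to $0$ in time average by Wiener's theorem, so $\psi\in\cK^+$.

Let $\h_{\rm b}\subset\hc$ be the space of vectors with bounded spectral support. If $h\in\h_{\rm b}$ has spectral support in $[m,E']$, analytic continuation of \eqref{inter} to $s\in-i\R_+$ shows that
\[
a^{+*}(h)\cH_E\subset\cH_{E+E'},\qquad a^+(h)\cH_E\subset\cH_{E-m}.
\]
The canonical commutation relations pass to the limit as forms on $\cD$. They therefore hold as operator identities on $\cD$ when the test functions are in $\h_{\rm b}$. Consequently
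\[
\Omega^+\,\psi\otimes a^*(h_1)\cdots a^*(h_p)\Omega=a^{+*}(h_1)\cdots a^{+*}(h_p)\psi,\qquad\psi\in\cK_0^+,\ h_i\in\h_{\rm b},
\]
defines an isometry. It intertwines the two Hamiltonians by \eqref{inter}.

The space $\mathcal R=(\Ran\Omega^+)^\perp$ reduces $H$, and $a^+(h)$ maps $\mathcal R\cap\cD$ into $\mathcal R$ for $h\in\h_{\rm b}$. Suppose that $\mathcal R\ne\{0\}$, and let $E_1=\inf\sigma(H_{|\mathcal R})$. Any nonzero $\psi\in\mathcal R\cap\cH_{E_1+m/2}$ is then annihilated by all the $a^+(h)$. So $\psi\in\cK^+\subset\Ran\Omega^+$, which is absurd. Thus $\Omega^+$ is unitary.

For $h\in\hc$, the vectors used to define $\Omega^+$ span a core for $\one\otimes\phi(h)$, whose image under $\Omega^+$ lies in $\cD$. On that image, $e^{itH}\phi(h_t)e^{-itH}$ converges to $\Omega^+(\one\otimes\phi(h))\Omega^{+*}$. This implies strong resolvent convergence, and hence strong convergence of the unitary groups \cite[Chs.~VIII, IX]{K}.
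\end{proof}

\section{Asymptotic completeness}\label{ac}

In this section we assume the hypotheses of Thm.~\ref{main}. By the Weyl--von Neumann theorem \cite[Thm.~X.2.1]{K}, $\omega$ is a compact perturbation of a diagonal operator. Let $P_j$ be the projection on the first $j$ vectors of the corresponding basis. Then $P_j$ increases to $\one$ and $\|[\omega,P_j]\|\to0$. Hence also $\|[\chi(\omega),P_j]\|\to0$ for $\chi\in C_0^\infty(\R)$. We fix nonnegative functions $\chi_k\in C_0^\infty(\R\setminus\kappa)$ increasing pointwise to $\one_{\R\setminus\kappa}$.

\subsection{Tight Weyl sequences}

\begin{definition}
A \emph{$\lambda$-sequence} is a sequence of unit vectors $\Phi_n\in\cL_n\otimes\cH$, where the $\cL_n$ are Hilbert spaces, such that $\Phi_n=\one_{[\lambda-\epsilon_n,\lambda+\epsilon_n]}(H)\Phi_n$ for some $\epsilon_n\to0$, and
\begin{equation}\label{tight}
\lim_{j\to\infty}\limsup_{n\to\infty}\|(\one-P_j)\chi_k(\omega)\ba\Phi_n\|=0\quad\text{for every }k .
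\end{equation}
It is \emph{escaping} if $\Gamma(P_j)\Phi_n\to0$ for every $j$. We denote by $\Sigma$ the set of $\lambda$ for which a $\lambda$-sequence exists.
\end{definition}

\begin{lemma}\label{enter}
$\sigma(H_{|\cK^+})\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $\lambda\in\sigma(H_{|\cK^+})$. Choose unit vectors $\psi_n\in\cK^+$ with spectral support in $[\lambda-\frac1n,\lambda+\frac1n]$. Let $\gamma_{j,k}$ be given by Prop.~\ref{fields} {\it ii)} for $\chi_k$ and $E=\lambda+1$. Choose $T_n$ such that
\[
\frac1{T_n}\int_0^{T_n}\|(\one-P_j)\chi_k(\omega)\ba e^{-itH}\psi_n\|^2dt\le\gamma_{j,k}+\frac1n\quad\text{for all }j,k\le n .
\]
Let $\cL_n=L^2([0,T_n],dt/T_n)$, and let $\Phi_n$ be the function $t\mapsto e^{-itH}\psi_n$. This is a $\lambda$-sequence.
\end{proof}

\subsection{Removing one boson}

\begin{lemma}\label{remove}
If there is an escaping $\lambda$-sequence, then $\lambda-\mu\in\Sigma$ for some $\mu\in\kappa\cap\sigma_\ess(\omega)$.
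\end{lemma}

\begin{proof}
Since $\dG(\one-P_j)\ge\one-\Gamma(P_j)$, we have $\liminf_n\|(\one-P_j)\ba\Phi_n\|\ge1$ for each $j$. So we can choose $j_n\to\infty$ such that
\[
U_n=(\one-P_{j_n})\ba\Phi_n\in\cL_n\otimes\h\otimes\cH
\]
satisfies $\|U_n\|\ge\frac12$ for large $n$. The sequences $U_n$, $\omega U_n$ and $NU_n$ are bounded. By \eqref{pt},
\[
(\omega+H-\lambda)U_n=(\one-P_{j_n})\ba(H-\lambda)\Phi_n-(\one-P_{j_n})J\Phi_n-[\omega,P_{j_n}]\ba\Phi_n .
\]
All three terms tend to $0$. For the second one we use \eqref{bounds} and $\|(\one-P_j)G\|_2\to0$.

The spectral measures of $\omega$ in the vectors $U_n$ are tight. Along a subsequence they converge weakly to a nonzero measure $\nu$. By \eqref{tight} and $[\chi_k(\omega),P_j]\to0$, we have $\chi_k(\omega)U_n\to0$ for each $k$. Also $\chi(\omega)U_n\to0$ whenever $\chi(\omega)$ is compact. So $\nu$ is carried by the countable set $\kappa\cap\sigma_\ess(\omega)$, and it has an atom $\mu$ there.

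If $\delta_n\to0$ slowly enough, the norms of $U_n'=\one_{[\mu-\delta_n,\mu+\delta_n]}(\omega)U_n$ are bounded away from $0$. Moreover $(H-\lambda+\mu)U_n'\to0$. Hence there are $\epsilon_n'\to0$ such that
\[
U_n''=\one_{[\lambda-\mu-\epsilon_n',\,\lambda-\mu+\epsilon_n']}(H)U_n'
\]
satisfies $\|U_n''-U_n'\|\to0$. Since $NU_n'$ and $NU_n''$ are bounded, we also have $\|N^{1/2}(U_n''-U_n')\|\to0$.

We regard $\cL_n\otimes\h$ as a new auxiliary space and check \eqref{tight} for $U_n''$. Let $Y=(\one-P_j)\chi_k(\omega)\ba\Phi_n$. The vector $U_n'$ is obtained from $\ba\Phi_n$ by a contraction acting on $\h$, and $\ba\ba\Phi_n$ is symmetric in its two factors $\h$. Therefore
\[
\|(\one-P_j)\chi_k(\omega)\ba U_n'\|\le\|\ba Y\|=\|N^{1/2}Y\|\le\|NY\|^{1/2}\|Y\|^{1/2}\le C\|Y\|^{1/2},
\]
where on the left $(\one-P_j)\chi_k(\omega)$ acts on the new factor $\h$. So \eqref{tight} holds for $U_n'$, and hence for $U_n''$. Thus $U_n''/\|U_n''\|$ is a $(\lambda-\mu)$-sequence.
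\end{proof}

\subsection{Proof of Theorem \ref{main}}

The operator $\Gamma(P_j)(N+1)^{-1}$ is compact, so $\Gamma(P_j)$ is compact on each $\cH_E$. If $\lambda\notin\sigma_\pp(H)$, it follows that
\[
\|\Gamma(P_j)\one_{[\lambda-\epsilon,\lambda+\epsilon]}(H)\|\to0\quad\text{as }\epsilon\to0,
\]
so every $\lambda$-sequence is escaping. With $\kappa_0=\kappa\cap\sigma_\ess(\omega)$, Lemma \ref{remove} gives
\[
\Sigma\subset\sigma_\pp(H)\cup(\Sigma+\kappa_0).
\]
Since $\Sigma\subset\sigma(H)$ is bounded below and $\kappa_0\subset[m,\infty[$, iteration yields
\begin{equation}\label{count}
\Sigma\subset\sigma_\pp(H)\cup\big(\sigma_\pp(H)+\dG^{(1)}(\kappa_0)\big).
\end{equation}
This set is countable. By Lemma \ref{enter}, $H_{|\cK^+}$ has countable spectrum, so $\cK^+\subset\cH_\pp(H)$. Together with Props.~\ref{fields} and \ref{wave}, this proves (1) and (2).

To prove (3), let $\psi_n$ be orthonormal eigenvectors whose eigenvalues tend to $\lambda$. They belong to $\cK^+$, and the proof of Lemma \ref{enter} produces from them a $\lambda$-sequence. It is escaping, because $\|\Gamma(P_j)\Phi_n\|=\|\Gamma(P_j)\psi_n\|\to0$. By Lemma \ref{remove} and \eqref{count}, $\lambda\in\sigma_\pp(H)+\dG^{(1)}(\kappa_0)$. \qed

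\section{Counterexamples}\label{counter}

In this section $\h=L^2(\R)$ and $\omega=(D^2+1)^{1/2}$. We write $\xi(\lambda)=(\lambda^2-1)^{1/2}$.

\subsection{Asymptotic fields for $s>1/2$}

\begin{lemma}\label{cook}
Let $\frac12<s\le1$, $\x^sK\in B^2$ and $\hat h\in C_0^\infty(\R\setminus\{0\})$. Then $\int_\R\|K^*h_t\|\,dt<\infty$.
\end{lemma}

\begin{proof}
For $g\in\h$, the function $t\mapsto(g|h_t)$ is the Fourier transform of
\[
\lambda\mapsto\sum_\pm(\overline{\hat g}\,\hat h)(\pm\xi(\lambda))\,\xi'(\lambda),
\]
whose $H^s$ norm is at most $C_h\|\x^sg\|$. Taking $g=Ke_k$ for an orthonormal basis $(e_k)$ and summing, we get $\int\langle t\rangle^{2s}\|K^*h_t\|^2dt<\infty$. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

For unit vectors $\psi\in\cH_E$ and $\psi'\in\cD$, \eqref{pt} and \eqref{bounds} give
\[
\Big|\frac d{dt}(\psi'|a_t^\sharp(h)\psi)\Big|\le C_E\|Gh_t\| .
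\]
So if $\x^sG\in B^2$ with $s>\frac12$, the asymptotic fields exist and Prop.~\ref{wave} applies. This is the first assertion of Thm.~\ref{sharp}\,(2).

\subsection{Inserting a Cantor measure}

Let $I_0\subset\,]1,2[$ be a compact interval of length $\ell_0$, and let $0<\ell_{k+1}\le\ell_k/4$. We build a Cantor set from $I_0$. Each interval $I$ of generation $k$ has length $\ell_k$, and it is replaced by the two intervals $I_\pm$ of length $\ell_{k+1}$ at its ends. Let $\nu$ be the probability measure giving mass $2^{-k}$ to each interval of generation $k$. It is singular continuous. For a weight $\theta\ge1$ we set
\[
\mu(\ell)=\sup_{y\ge1}\frac{\ell\,\theta(y)}{1+\ell y}.
\]

\begin{lemma}\label{cantor}
Assume that $\sum_k2^{k/2}\mu(\ell_k)<\infty$. Then there are a selfadjoint $w_1=\one_{I_0}(\omega)w_1$ and an isometry $\cI:L^2(\nu)\to\Ran\one_{I_0}(\omega)$ such that
\[
\theta(\x)w_1\in B^2,\qquad\omega+w_1\ge1,\qquad(\omega+w_1)\cI=\cI\lambda,
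\]
where $\lambda$ is multiplication by the variable. The function $\cI1$ belongs to the Schwartz class.
\end{lemma}

\begin{proof}
We identify $\tilde u\in L^2(I_0,d\lambda)$ with the vector $u\in\h$ given by $\hat u(\xi(\lambda))\,\xi'(\lambda)^{1/2}=\tilde u(\lambda)$, and $\hat u=0$ elsewhere. For $\tilde u\in C_0^\infty(I_0)$ and $\ell\le1$ one has
\begin{equation}\label{sob}
\|(1+\ell\x)u\|\le C(\|\tilde u\|+\ell\|\tilde u'\|).
\end{equation}

The Haar basis $(e_\alpha)$ of $L^2(\nu)$ consists of the functions $2^{k/2}(\one_{I_-}-\one_{I_+})$, for $I$ of generation $k$, and of the constant $1$, which we attach to $I_0$. Let $\Pi_k$ be the projection on the basis vectors of generation $k$. Its rank is at most $2^{k+1}$.

Fix $g\in C_0^\infty(]0,\frac14[)$ of norm $1$. To each $e_\alpha$, attached to an interval $I$ of generation $k$, we associate a packet
\[
g_\alpha(\lambda)=\ell_k^{-1/2}g\big((\lambda-c_\alpha)/\ell_k\big)
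\]
supported in the gap $I\setminus(I_-\cup I_+)$. This gap has length at least $\ell_k/2$, so the two packets of generation $0$ can be given disjoint supports. All the supports are then disjoint, and $\cI e_\alpha=g_\alpha$ defines an isometry. Let $\Pi=\cI\cI^*$ and
\[
w_1=\cI\lambda\cI^*+(\one-\Pi)\omega(\one-\Pi)-\omega .
\]
All the claims are clear except the decay of $w_1$.

Let $\lambda_\alpha=(g_\alpha|\omega g_\alpha)\in I$, and let $\Lambda e_\alpha=\lambda_\alpha e_\alpha$. Then $\cI^*\omega\cI=\Lambda$. With $X=\lambda-\Lambda=X^*$ and $Z=\omega\cI-\cI\Lambda$, we get
\[
w_1=\cI X\cI^*-\cI Z^*-Z\cI^* .
\]
For $e_\alpha$ of generation $k$, both $e_\alpha$ and $g_\alpha$ are supported within distance $\ell_k$ of $\lambda_\alpha$. Using \eqref{sob} and the disjointness of the supports, we obtain
\[
\|X\Pi_k\|_2+\|(1+\ell_k\x)Z\Pi_k\|_2\le C2^{k/2}\ell_k,\qquad\|(1+\ell_k\x)\cI\Pi_k\|\le C .
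\]
Since $\theta(\x)\le\mu(\ell_k)\ell_k^{-1}(1+\ell_k\x)$, it follows that
\begin{align*}
\|\theta(\x)w_1\|_2&\le\sum_k\Big(\|\theta(\x)\cI\Pi_k\|\big(\|X\Pi_k\|_2+\|Z\Pi_k\|_2\big)+\|\theta(\x)Z\Pi_k\|_2\Big)\\
&\le C\sum_k2^{k/2}\mu(\ell_k).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

{\it Part} (1). If $\theta(y)/y\to0$, then $\mu(\ell)\to0$ as $\ell\to0$. Choose the $\ell_k$ so that $\mu(\ell_k)\le2^{-k}$ for $k\ge1$, and take $V=\dG(w_1)$. Then $H=\dG(\omega+w_1)$ commutes with $N$ and satisfies $H\ge N$, which gives (H2) and (H3). It has singular continuous spectrum in the one-particle sector. This is incompatible with Thm.~\ref{main}\,(2), since $\omega$ is absolutely continuous.

\medskip
{\it Part} (2). We proceed in four steps.

{\it Step 1: the model.} Choose an integer $n\ge2$ with $2n(1-s)>1$. For $\theta(y)=y^s$ we have $\mu(\ell)\le\ell^{1-s}$. So Lemma \ref{cantor} applies to the $n$ sequences
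\[
\ell_k^{(i)}=\ell\,2^{-i-nk},\qquad1\le i\le n,
\]
where $\ell$ is small and the initial intervals $[\lambda_i,\lambda_i+\ell_0^{(i)}]$ are disjoint subsets of $]1,2[$. Denote by $\nu_i$ and $\cI_i$ the resulting measures and isometries. Let $w_1$ be the sum of the $n$ perturbations, and set $\omega'=\omega+w_1\ge1$, $\mathcal M_i=\Ran\cI_i$ and $g_i=\cI_i1$.

The measure $\nu_i$ is the law of
\[
\lambda_i+\ell(1-2^{-n})\sum_{k\ge0}\varepsilon_{i,k}2^{-i-nk},
\]
where the $\varepsilon_{i,k}$ are independent fair bits. Every positive integer is uniquely of the form $i+nk$. So, by binary expansion, addition is an isomorphism from $\nu_1\otimes\dots\otimes\nu_n$ onto the normalized Lebesgue measure of an interval $\Delta\subset\,]n,2n[$. Let $\h_\Delta=\Ran\one_\Delta(\omega)$. On this space $\omega'=\omega$.

Choose a nonzero Schwartz function $g_0\in\h_\Delta$, and set
\[
B=a(g_0)+a(g_1)\cdots a(g_n),\qquad V=\dG(w_1)+B^*B .
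\]
The operator $B^*B$ is Wick ordered and has Schwartz kernels, so $\x^sG\in B^2$.

{\it Step 2: the hypotheses.} The charge $\mathcal Q=N+(n-1)\dG(\one_\Delta(\omega))$ commutes with $H_0$ and $V$, and $N\le\mathcal Q\le nN$. On each eigenspace of $\mathcal Q$ the operator $V$ is bounded. Hence (H2) holds, $H$ commutes with $\mathcal Q$, and
\[
H\ge\dG(\omega')\ge N\ge\mathcal Q/n .
\]
It follows that $\mathcal Q^k(H+1)^{-k}$ is bounded for all $k$. Since $H_0=H-V$ and $V(\mathcal Q+1)^{-n}$ is bounded, (H3) holds, with $M=P+1$. Note also that $H\Omega=0$.

{\it Step 3: an invariant sector.} Let $\cH_1$ be the closed span of the vectors $a^*(h_1)\cdots a^*(h_n)\Omega$ with $h_i\in\mathcal M_i$. By Step 1, $\cH_1\simeq L^2(\Delta)$, with $\dG(\omega')$ acting as multiplication by $\lambda$ and $a^*(g_1)\cdots a^*(g_n)\Omega$ a nonzero constant function. Thus
\[
\h_\Delta\oplus\cH_1\simeq L^2(\Delta;\mathbb C^2\oplus\mathbb C).
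\]
On this space $Bu=(\rho|u)\Omega$, where $\rho=B^*\Omega\in\h_\Delta\oplus\cH_1$. So the space reduces $H$, and on it $H=\lambda+|\rho)(\rho|$.

For this rank one perturbation, the wave operators $U_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-it\lambda}$ exist. The operator $U_+^*U_-$ is multiplication by the matrix
\[
\one-\frac{2\pi i}{1+F(\lambda+i0)}\,|\rho(\lambda))(\rho(\lambda)|,\qquad F(z)=(\rho|(\lambda-z)^{-1}\rho),
\]
where $F(\lambda+i0)$ is finite and nonreal for almost every $\lambda\in\Delta$ \cite[Sect.~6.7]{Y}. Both components of $\rho(\lambda)$ are nonzero on a set of positive measure. Hence there are $g\in\h_\Delta$ and $\Phi\in\cH_1$ such that
\begin{equation}\label{mix}
(U_+\Phi|U_-g)\ne0 .
\end{equation}

{\it Step 4: the vacua.} Since $H\Omega=0$, we have $U_-g=a^{-*}(g)\Omega=\Omega^-(\Omega\otimes g)$. This vector belongs to $\Omega^-(\cH_\pp(H)\otimes\Gamma(\h))$ and is orthogonal to $\cK^-$.

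We claim that $U_+\Phi\in\cK^+$. By Lemma \ref{cook} with $K=w_1$ and Cook's argument, $\slim_{t\to+\infty}e^{it\omega'}e^{-it\omega}$ exists. Its range lies in the absolutely continuous subspace of $\omega'$, which is orthogonal to $\mathcal M=\bigoplus\mathcal M_i$. If $\Pi$ is the projection on $\mathcal M$, which commutes with $\omega'$, it follows that $\Pi h_t\to0$ for all $h\in\h$. The operators $a(h_t)$ are uniformly bounded on $\h_\Delta\oplus\cH_1$, and $e^{-it\lambda}\Phi\in\otimes_{\rm s}^n\mathcal M$. Therefore
\[
\|a_t(h)U_+\Phi\|=\|a(h_t)e^{-it\lambda}\Phi\|+o(1)\le\sqrt n\,\|\Pi h_t\|\,\|\Phi\|+o(1)\to0 .
\]
This proves the claim. By \eqref{mix} we have $U_+\Phi\notin\cK^-$, so $\cK^+\ne\cK^-$.

Finally, $U_+\Phi\in\cK^+$ is absolutely continuous for $H$. It is thus orthogonal to $\Omega^+(\cH_\pp(H)\otimes\Gamma(\h))$. By \eqref{mix}, this space does not contain $U_-g$. \qed

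\end{document}
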